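\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Neg}{neg}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Span}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\title{Neighborly $n$-manifolds in dimension $(2k-1)n+k^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An embedded manifold is $k$-neighborly if any $k$ of its points form the contact set of a supporting hyperplane. Perles asked for the least dimension of a Euclidean space containing a $k$-neighborly $n$-manifold. Kalai and Wigderson gave the upper bound $2k(k-1)n$. For $k$ and $n$ powers of two, Vassiliev gave the lower bound $(2k-1)n+1$ for embeddings that stay neighborly under perturbation. We construct such stable embeddings in dimension $(2k-1)n+k^4$ for all $k$ and $n$. When $k$ and $n$ are powers of two, this answers Perles's question up to an additive term independent of $n$. For stable embeddings, we show that the coefficient $2k-1$ is optimal for every $k$.
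\end{abstract}

\section{Neighborly embeddings and the Hankel cone}

The moment curve $(x,x^2,\dots,x^{2k})$ touches a supporting hyperplane at any $k$ prescribed points, and this property produces the cyclic polytopes \cite{Gale}. It is natural to ask how much room a manifold of higher dimension needs in order to behave in the same way.

A continuous map $f:M\to\R^d$ is \emph{$k$-neighborly} if, for every nonempty set $X\subset M$ of at most $k$ points, there is an affine function $a$ on $\R^d$ such that $a\circ f$ is zero on $X$ and positive elsewhere. For manifolds of positive dimension it is enough to require this when $|X|=k$, since such functions can be added. Perles asked for the least $d=d(k,n)$ such that some $n$-manifold has a $k$-neighborly embedding in $\R^d$; see \cite{KW} and \cite[Problem 4.29]{LR}. A dimension count gives $d(k,n)\geq k(n+1)$. The best published upper bound we know is that of Kalai and Wigderson \cite{KW}, namely $d(k,n)\leq 2k(k-1)n$ for $k\geq2$.

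Vassiliev \cite{Vas} introduced a stable version of the problem. Call a smooth embedding of the closed unit ball $B^n$ \emph{stably $k$-neighborly} if every map close enough to it in the $C^{2k}$ norm is $k$-neighborly. Let $\Delta(k,n)$ be the least ambient dimension of such an embedding. (Vassiliev uses the $C^2$ topology. Remark~\ref{topology} explains why $2k$ derivatives are needed.) Write $\alpha(k)$ for the number of ones in the binary expansion of $k$. For $n$ a power of two, he proved that stable embeddings need dimension at least $(2k-\alpha(k))n+\alpha(k)$, and conjectured the same without stability.

The main result of this paper is an upper bound that meets this lower bound, up to a term independent of $n$, when $k$ is also a power of two.

\begin{thm}\label{main}
For all $k,n\geq 1$,
\[ d(k,n)\;\leq\;\Delta(k,n)\;\leq\;(2k-1)n+k^4, \]
and the embedding can be taken polynomial of degree at most $2k$. In the other direction:
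\begin{enumerate}
\item[(a)] $d(k,n)\geq (2k-\alpha(k))n+\alpha(k)$ if $n$ is a power of two;
\item[(b)] $\Delta(k,n)\geq (2k-1)n-2(k-1)^2$ if $n=2^s+k-1$ with $2^s\geq k-1$;
\item[(c)] $\Delta(k,n)\geq\binom{k+2}{3}-1$ if $n\geq k-1$.
\end{enumerate}
\end{thm}

In particular,
\[ \limsup_{n\to\infty}\frac{\Delta(k,n)}{n}=2k-1\ \text{ for every }k,\qquad
\limsup_{n\to\infty}\frac{d(k,n)}{n}=2k-1\ \text{ for }k=1,2,4,8,\dots \]
The upper bound improves on \cite{KW} whenever $k\geq2$ and $n>4k^2$. For $k=2$ the proof gives $3n+1\leq d(2,n)\leq 3n+3$ when $n$ is a power of two. Part (c), with $n=k-1$, shows that the term $k^4$ in the bound on $\Delta$ cannot be replaced by $o(k^3)$.

The new content is the upper bound, together with (b) and (c). Part (a) is the bound conjectured by Vassiliev, and it is a short consequence of the following result.

\begin{thm}[{Chisholm \cite[Theorem 2]{Chi}}]\label{chisholm}
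Let $n$ be a power of two. If a continuous map $\R^n\to\R^N$ sends any $m$ distinct points to linearly independent vectors, then $N\geq n(m-\alpha(m))+\alpha(m)$.
\end{thm}

Our plan resembles Vinzant's determination of the edges of the Barvinok--Novik orbitope \cite{Vin}. She moves to a degenerate face, where the question becomes whether a tangent vector lies in a tangent cone, and she decides this by counting roots. We let the $k$ points coalesce, which turns neighborliness into the requirement that a linear subspace avoid one limiting cone. We reduce that cone to tangent cones of the positive semidefinite cone, and then count sign changes. Shrinking the domain and projecting generically is the method of \cite{BJJM} for maps as in Theorem~\ref{chisholm}. Reading inertia from antidiagonals appears in quantum tomography \cite{Chen}, and the parity count in Lemma~\ref{signs} is modeled on Gale's evenness condition \cite{Gale}.

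Let $P_j$ be the polynomials of degree at most $j$ in $\R[x_1,\dots,x_n]$, and let $\m$ be the ideal of the origin. Let $E$ be the space of linear functionals on $\R[x_1,\dots,x_n]$ that vanish on $P_1$ and on $\m^{2k+1}$. Each $h\in E$ defines a quadratic form $Q_h(p)=h(p^2)$ on $\m/\m^{2k}$. Write $\Neg$ for the number of negative eigenvalues, and define the \emph{Hankel cone}
\[ \cC=\{h\in E\;:\;\Neg(Q_h)\leq k-1\}. \]
It is closed, because $\Neg$ cannot increase in a limit. In this paper a cone is any set closed under positive scaling; it need not be convex. For a cone $\cD$ in a finite-dimensional space, let $\kappa(\cD)$ be the least $N$ such that some linear map to $\R^N$ is nonzero on $\cD\setminus\{0\}$.

\begin{lemma}\label{reduce}
There is a stably $k$-neighborly embedding of $B^n$ in $\R^{n+\kappa(\cC)}$ that is polynomial of degree at most $2k$.
\end{lemma}

\begin{proof}
Let $N=\kappa(\cC)$. Choose $\phi_1,\dots,\phi_N\in P_{2k}$ so that no nonzero $h\in\cC$ annihilates all of them, and put $f=(x_1,\dots,x_n,\phi_1,\dots,\phi_N)$. Let $B_\rho$ be the closed ball of radius $\rho\leq1$ about the origin. We claim that for some $\rho>0$, every map within distance $\rho$ of $f$ in $C^{2k}(B_\rho)$ is $k$-neighborly. Rescaling the ball then proves the lemma.

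Suppose not. Along a sequence $\rho\to0$ there are such maps $f_\rho$, and sets $X_\rho\subset B_\rho$ for which the required affine function does not exist. List $X_\rho$ as $z_1,\dots,z_k$, with repetitions if necessary, and put $\omega(x)=\prod_i|x-z_i|^2$. Let $V$ be the span of $1$ and the coordinates of $f_\rho$. Let $W=V+P_{4k}$, viewed as a space of functions on $B_\rho$, and let
\[ \Sigma=\{g\in W\;:\;g\geq0,\ \ g=0\text{ on }X_\rho\}. \]
Since $\omega\in\Sigma$, each $g$ in the relative interior of $\Sigma$ satisfies $g\geq\epsilon\omega$ for some $\epsilon>0$. Such a $g$ vanishes exactly on $X_\rho$, so it is not in $V$. By separation \cite[Theorem 11.2]{Roc}, there is a nonzero functional $h_\rho$ on $W$ that is zero on $V$ and nonnegative on $\Sigma$.

Put $\|h_\rho\|=\max_{|\beta|\leq2k}|h_\rho(x^\beta)|$. For $g\in W$, write $g=p+e$ as in Fact~\ref{interp} of Section~\ref{facts}. Both functions $C\|g\|_{C^{2k}}\,\omega\pm e$ lie in $\Sigma$, so $|h_\rho(e)|\leq C\|g\|_{C^{2k}}h_\rho(\omega)$. As $p$ and $\omega$ lie in $P_{2k}$, we obtain
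\begin{equation}\label{apriori}
|h_\rho(g)|\;\leq\;C'\,\|g\|_{C^{2k}(B_\rho)}\,\|h_\rho\|\qquad\text{for all }g\in W,
\end{equation}
where $C'$ depends only on $k$ and $n$. In particular $\|h_\rho\|\neq0$, and we normalize it to be $1$.

Pass to a subsequence so that $h_\rho$ converges on $P_{4k}$ to a functional $h\neq0$. For $|\beta|>2k$ we have $\|x^\beta\|_{C^{2k}(B_\rho)}=O(\rho)$, so \eqref{apriori} shows that $h$ is zero on the monomials of degrees $2k+1,\dots,4k$. Extend it by zero to higher degrees. Applying \eqref{apriori} to the coordinates of $f-f_\rho$ shows that $h$ annihilates the coordinates of $f$. Also $h(1)=0$, so $h\in E$.

The polynomials in $P_{2k}$ that vanish on $X_\rho$ form a subspace of codimension at most $k$, on which $h_\rho(p^2)\geq0$. Along a further subsequence these subspaces converge to a subspace $J$. Since $X_\rho$ is nonempty and tends to the origin, $J\subset\m$. Thus $J$ has codimension at most $k-1$ in $\m\cap P_{2k}$, and $Q_h\geq0$ on $J$. Hence $h\in\cC$, contradicting the choice of the $\phi_i$.
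\end{proof}

The upper bound in Theorem~\ref{main} is therefore reduced to the inequality $\kappa(\cC)\leq2(k-1)n+k^4$. A generic projection does not give this, since $\cC$ has nonempty interior in $E$ when $k=2$, for example, while $\dim E$ grows like $n^4$. We will first flatten the cone.

\section{Two criteria for passing to a limit}

The first criterion lets us replace a cone by a limit of its linear images, which may have much smaller dimension. We use standard properties of the dimension of semialgebraic sets \cite[\S2.8]{BCR}.

\begin{lemma}\label{limit}
Let $\cD$ and $\cD'$ be cones in finite-dimensional spaces.
\begin{enumerate}
\item[(i)] Let $T_t$, for $t>0$, be linear isomorphisms between their ambient spaces. Suppose that $\cD'$ contains the limit of every convergent sequence $T_{t_i}h_i$ with $h_i\in\cD$ and $t_i\to0$. Then $\kappa(\cD)\leq\kappa(\cD')$.
\item[(ii)] If $\cD$ is semialgebraic, then $\kappa(\cD)\leq\dim\cD$.
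\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\Phi$ be a linear map that is nonzero on $\cD'\setminus\{0\}$. If $\Phi T_t$ fails to be nonzero on $\cD\setminus\{0\}$ for arbitrarily small $t$, there are $t_i\to0$ and $h_i\in\cD$ with $|T_{t_i}h_i|=1$ and $\Phi T_{t_i}h_i=0$. A limit point of $T_{t_i}h_i$ is a unit vector in $\cD'\cap\ker\Phi$, a contradiction.

(ii) Let $N=\dim\cD$. The unit vectors of $\cD$ form a set of dimension $N-1$. Each of them imposes $N$ independent conditions on a linear map to $\R^N$ that annihilates it. So the maps annihilating some unit vector of $\cD$ form a set of positive codimension.
\end{proof}

The second criterion gives the lower bounds. Like the lemma in \cite[\S2]{Vin}, it turns an infinitesimal relation into an actual failure of a face. Call a finitely supported signed measure \emph{$k$-negative} if it has total mass zero and at most $k$ negative atoms. Note that
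\begin{equation}\label{radon}
\text{if }\sigma\neq0\text{ is $k$-negative and }\sigma(f)=0,\text{ then $f$ is not $k$-neighborly.}
\end{equation}
Indeed, let $X$ be the set of negative atoms. If $a\circ f$ were zero on $X$ and positive elsewhere, then $\sigma(a\circ f)$ would be both positive and zero.

Call a linear functional $h$ on $C^\infty(B^n)$ a \emph{$k$-limit} if there are $k$-negative measures $\sigma_t$ with $\sigma_t(g)\to h(g)$ as $t\to0$, for every smooth $g$.

\begin{lemma}\label{dip}
If $f$ is stably $k$-neighborly and $h\neq0$ is a $k$-limit, then $h(f)\neq0$.
\end{lemma}

\begin{proof}
Suppose that $h(f)=0$, and choose a smooth function $g$ with $h(g)=1$. The maps $f_t=f-g\,\sigma_t(f)/\sigma_t(g)$ converge to $f$ with all derivatives, and $\sigma_t(f_t)=0$. By \eqref{radon}, they are not $k$-neighborly.
\end{proof}

\begin{remark}\label{topology}
No smooth map is stably $k$-neighborly in the $C^{2k-1}$ norm. The measure $\sigma_t=t^{-2k}\sum_{j=0}^{2k}(-1)^j\binom{2k}{j}\delta_{jte_1}$ is $k$-negative, and $\sigma_t(f)=O(1)$. Let $\psi$ be a bump function supported in the open unit ball with $\psi(0)=1$, and put $g_t(x)=t^{2k}\psi(x/t)$. Then $\sigma_t(g_t)=1$ and $\|g_t\|_{C^{2k-1}}=O(t)$. By \eqref{radon}, the map $f-g_t\,\sigma_t(f)$ is not $k$-neighborly.
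\end{remark}

\section{Understanding the Hankel cone}

Assume that $k\geq2$, and put $r=\min(k-1,n)$. Write $h\in E$ as a pair $(H,\eta)$. Here $H$ is the symmetric matrix $H_{ab}=h(x_ax_b)$, which we also view as a bilinear form on linear forms, and $\eta$ is the part of $h$ in degrees $3,\dots,2k$. We identify $\eta$ with the functional $(0,\eta)$.

For an $r$-dimensional subspace $A\subset\R^n$, let $A^\perp$ be the space of linear forms that vanish on $A$, and define
\[ \cS(A)=\{\eta\;:\;(0,\eta)\in\cC,\ \text{ and }\eta(p)=0\text{ whenever }p|_A=0\}. \]
The set of pairs $(A,\eta)$ with $\eta\in\cS(A)$ is closed and semialgebraic. All the sets $\cS(A)$ are related by linear changes of variables, so they have a common dimension $c$. Fact~\ref{small} shows that $c\leq k^4-1$.

We apply Lemma~\ref{limit}(i) three times. The first step magnifies the quadratic part. Let
\[ \cC_1=\{(H,\eta)\;:\;\text{for some }A,\ \ H\succeq0\text{ on }A^\perp\text{ and }\eta\in\cS(A)\}. \]
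The condition on $H$ says that it lies in the tangent cone of the positive semidefinite cone at a matrix with range $A$.

\begin{lemma}\label{tangent}
$\kappa(\cC)\leq\kappa(\cC_1)$.
\end{lemma}

\begin{proof}
Take $T_t(H,\eta)=(H/t,\eta)$. Suppose that $h_i=(H_i,\eta_i)\in\cC$, that $t_i\to0$, and that $H_i/t_i\to H$ and $\eta_i\to\eta$. Then $h_i\to(0,\eta)$, so $(0,\eta)\in\cC$.

Let $K$ be the space of linear forms $\ell$ with $\eta(\ell p)=0$ for all $p\in\m^2$, and let $s$ be its codimension. Choose linear forms $\ell_1,\dots,\ell_s$ and polynomials $p_1,\dots,p_s\in\m^2$ with $\eta(\ell_ap_b)=\delta_{ab}$. Let $u=\Neg(H|_K)$, and let $y_1,\dots,y_u\in K$ be a basis of a subspace on which $H$ is negative definite.

The matrices $(\eta_i(\ell_ap_b))$ tend to the identity, and $\eta_i(y_jp_b)\to0$. Subtracting small combinations of the $\ell_a$, we therefore find linear forms $y_j^{(i)}\to y_j$ with $\eta_i(y_j^{(i)}p_b)=0$ for all $b$. Since $H_i=O(t_i)$, the Gram matrix of $Q_{h_i}$ on the polynomials $\ell_a$, $p_b$ and $t_i^{-1/2}y_j^{(i)}$ converges to
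\[ \begin{bmatrix}0&I_s&0\\ I_s&*&0\\ 0&0&\big(H(y_j,y_{j'})\big)\end{bmatrix}. \]
This matrix has $s+u$ negative eigenvalues, so $s+u\leq k-1$. Also $s+u\leq n$, and hence $s+u\leq r$.

It follows that $K$ contains a subspace $A^\perp$, of codimension exactly $r$ in the linear forms, on which $H\succeq0$. Because $\eta$ is zero on $P_2$, it annihilates the ideal generated by $K$. Thus $\eta\in\cS(A)$ and $(H,\eta)\in\cC_1$.
\end{proof}

The second step exploits a tradeoff. Subspaces $A$ in special position will allow more complicated limits of $H$, but there are fewer such subspaces.

Write $A$ as the row space of a matrix in reduced row echelon form, with pivot columns $\pi=(\pi_1<\dots<\pi_r)$. The subspaces with pivots $\pi$ form a Schubert cell $\Omega_\pi$. Put
\[ \cS_\pi=\bigcup_{A\in\Omega_\pi}\cS(A),\qquad N_\pi=\sum_{j=1}^r(n+\pi_j). \]
Row $j$ has at most $n-\pi_j$ free entries, so
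\begin{equation}\label{tradeoff}
N_\pi+\dim\cS_\pi\;\leq\;\sum_{j}(n+\pi_j)+\sum_j(n-\pi_j)+c\;=\;2rn+c.
\end{equation}

List the entries $H_{ab}$ with $a\leq b$ in order of increasing $a+b$, breaking ties by increasing $b-a$. Let $\var(H)$ be the number of sign changes in this list, ignoring zeros. Define
\[ \cC_2=\bigcup_\pi\;\{H:\var(H)\leq N_\pi\}\times\cS_\pi. \]

\begin{lemma}\label{signs}
$\kappa(\cC_1)\leq\kappa(\cC_2)$.
\end{lemma}

\begin{proof}
The plan is to bound the number of relevant entries on each antidiagonal of a limit, and then to count sign changes two antidiagonals at a time.

Put $w_{ab}=2n(a+b)+(a-b)^2$. This is strictly increasing in each index on $\{1,\dots,n\}$. Let $T_t$ multiply $H_{ab}$ by $t^{w_{ab}}$ and leave $\eta$ unchanged. Suppose that $(H_i,\eta_i)\in\cC_1$, with subspaces $A_i$, and that $T_{t_i}(H_i,\eta_i)\to(G,\eta)$ with $t_i\to0$. We may assume that $A_i\to A$. Then $\eta\in\cS(A)$. Let $\pi$ be the pivots of $A$. We must show that $\var(G)\leq N_\pi$.

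Call a position $(a,b)$ \emph{active} if $a<b$ and $G_{ab}\neq0$, or if $a=b$ and $G_{aa}<0$. For an integer $\lambda$, let
\[ r_\lambda=\#\{j\;:\;\pi_j\geq\lambda-n\}. \]

\medskip\noindent
\textbf{The antidiagonal $a+b=\lambda$ has at most $r_\lambda$ active positions.}
The coordinates $x_{\pi_1},\dots,x_{\pi_r}$ restrict to a basis of the linear forms on $A$. So for large $i$ we have $x_b=\sum_j\gamma_{bj}x_{\pi_j}$ on $A_i$, with coefficients $\gamma_{bj}$ that stay bounded as $i\to\infty$. Let $J$ be the set of indices $b$ with $1\leq b\leq n$ and $1\leq\lambda-b\leq n$. For $b\in J$, put
\[ \ell_b=x_b-\sum_{j\,:\,\pi_j<\lambda-n}\gamma_{bj}x_{\pi_j}. \]
The restrictions of the $\ell_b$ to $A_i$ lie in a space of dimension $r_\lambda$, and $H_i\succeq0$ on $A_i^\perp$. Hence the matrix $(H_i(\ell_a,\ell_b))_{a,b\in J}$ has at most $r_\lambda$ negative eigenvalues.

Write $t=t_i$. Every $b\in J$ satisfies $b\geq\lambda-n$, so the correction terms in $\ell_b$ involve only indices smaller than $b$. The monotonicity of $w$ then gives
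\[ H_i(\ell_a,\ell_b)=t^{-w_{ab}}\,(G_{ab}+o(1)). \]
Put $v_b=2nb+2(b-\lambda/2)^2$, and note that $v_a+v_b-w_{ab}=(a+b-\lambda)^2$. Multiplying row $b$ and column $b$ by $t^{v_b}$ for each $b$ preserves the inertia, and it turns the entries into
\[ t^{(a+b-\lambda)^2}\,(G_{ab}+o(1)). \]
The limit matrix agrees with $G$ on the antidiagonal $a+b=\lambda$ and is zero elsewhere. It has exactly one negative eigenvalue for each active position on that antidiagonal. This proves the claim.

\medskip\noindent
\textbf{Counting sign changes.}
Cut the list of entries of $G$ into $n$ blocks, where block $m$ consists of the antidiagonals $2m$ and $2m+1$. Block $m$ begins with $G_{mm}$. Insert a $+$ before each block and after the last one. This does not decrease the number of sign changes.

If $G_{mm}>0$, it can be merged with the $+$ preceding it. All other nonzero entries in the block are active, and there are at most $r_{2m}+r_{2m+1}\leq2r_{2m}$ of them. So there are at most $2r_{2m}+1$ sign changes between the two inserted signs that enclose block $m$. The number of these changes is even, and therefore it is at most $2r_{2m}$. Summing over the blocks,
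\[ \var(G)\;\leq\;2\sum_{m=1}^nr_{2m}\;=\;2\sum_{j=1}^r\left\lfloor\frac{n+\pi_j}{2}\right\rfloor\;\leq\;N_\pi. \qedhere\]
\end{proof}

The third step converts the bound on sign changes into a bound on dimension.

\begin{lemma}\label{moments}
$\kappa(\cC_2)\leq2rn+c+1$.
\end{lemma}

\begin{proof}
Let $D=\binom{n+1}{2}$, and write the list of entries of $H$ as $H[1],\dots,H[D]$. Define the moments
\[ m_l(H)=\sum_{j=1}^Dj^{\,l}H[j],\qquad l=0,\dots,D-1. \]
By the Vandermonde determinant, they are linear coordinates on the symmetric matrices.

Suppose that $H\neq0$ and $\var(H)\leq N<D$. Placing one root at each sign change gives a polynomial $q$ of degree at most $N$ with $q(j)H[j]>0$ whenever $H[j]\neq0$. So $m_0(H),\dots,m_N(H)$ are not all zero. The cone $\{\var\leq N\}$ is closed, and compactness of its unit vectors gives a constant $C$ with
\begin{equation}\label{control}
|H|\leq C\max_{l\leq N}|m_l(H)|\qquad\text{whenever }\var(H)\leq N.
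\end{equation}

Take $T_t(H,\eta)=\big((t^lm_l(H))_{l<D},\,\eta\big)$, and consider a convergent sequence $T_{t_i}(H_i,\eta_i)$ with $(H_i,\eta_i)\in\cC_2$ and $t_i\to0$. We may assume that all its terms come from the same $\pi$. If $N_\pi<D$, then \eqref{control} gives $|H_i|=O(t_i^{-N_\pi})$, so $t_i^lm_l(H_i)\to0$ for $l>N_\pi$. In every case the limit lies in the semialgebraic cone
\[ \cC_3=\bigcup_\pi\;\{y\in\R^D\;:\;y_l=0\text{ for }l>N_\pi\}\times\overline{\cS_\pi}, \]
where the coordinates of $y$ are numbered from $0$. Taking closures does not increase dimension, so $\dim\cC_3\leq2rn+c+1$ by \eqref{tradeoff}. Both parts of Lemma~\ref{limit} now give the result.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
For $k=1$, the cone $\cC$ consists of the positive semidefinite matrices, and the trace shows that $\kappa(\cC)=1$. The dimension count $d(1,n)\geq n+1$ then gives (a), (b) and (c). So assume that $k\geq2$.

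\medskip\noindent
\textbf{The upper bound.}
Lemmas~\ref{reduce}, \ref{tangent}, \ref{signs} and \ref{moments}, together with Fact~\ref{small}, give
\[ \Delta(k,n)\;\leq\;n+\kappa(\cC)\;\leq\;n+2rn+c+1\;\leq\;(2k-1)n+k^4. \]
Restricting the embedding to the open ball shows that $d(k,n)\leq\Delta(k,n)$. When $k=2$, the subspace $A$ is a line, and $\eta\in\cS(A)$ is determined by two numbers, one in degree $3$ and one in degree $4$. So $c\leq2$ and $\Delta(2,n)\leq3n+3$.

\medskip\noindent
\textbf{(a).}
Let $f$ be a $k$-neighborly map from an $n$-manifold to $\R^d$, restricted to a chart $\R^n$. An affine dependence among the images of $2k+1$ points has at most $k$ negative coefficients, after a change of sign if necessary. By \eqref{radon}, there is no such dependence. So $(1,f)$ sends any $2k+1$ distinct points to independent vectors of $\R^{d+1}$. Now apply Theorem~\ref{chisholm} with $m=2k+1$ and $\alpha(m)=\alpha(k)+1$.

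\medskip\noindent
\textbf{(b).}Here $r=k-1$. Let $f:B^n\to\R^d$ be stably $k$-neighborly. For $\xi\in\R^n$ and a symmetric matrix $H$ with $\Neg(H)\leq r$, we claim that
\[ h_{\xi,H}(g)=\xi\cdot\nabla g(0)+\sum_{a,b}H_{ab}\,\partial_a\partial_bg(0) \]
is a $k$-limit. Write $H=H^+-H^-$ with $H^\pm\succeq0$ and $\operatorname{rank}H^-\leq r$. Linear images of regular simplices give finitely supported probability measures $\nu$ and $\mu$ with mean zero and second moment matrices $H^+$ and $H^-$, where $\mu$ has at most $r+1=k$ atoms. The measures
\[ \sigma_t(g)=\frac{2}{t^2}\left(\int g\big(ty+\tfrac12t^2\xi\big)\,d\nu(y)-\int g(ty)\,d\mu(y)\right) \]
are $k$-negative, and they converge to $h_{\xi,H}$ by Taylor's formula.

For $A$ in the Grassmannian of $r$-planes, let $L_A$ be the space of symmetric matrices that vanish on $A^\perp\times A^\perp$. Each of them has at most $r$ negative eigenvalues. These spaces form a vector bundle $L$ of rank $rn-\binom r2$. By Lemma~\ref{dip}, the linear map $(\xi,H)\mapsto h_{\xi,H}(f)$ is injective on each $\R^n\oplus L_A$. So $\R^n\oplus L$ is a subbundle of the trivial bundle of rank $d$. Its complement has total Stiefel--Whitney class $\overline w(L)=w(L)^{-1}$. By Fact~\ref{sw}, the complement has rank at least $r(n-2r)+\binom r2$. Therefore
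\[ d\;\geq\;n+rn-\binom r2+r(n-2r)+\binom r2\;=\;(2k-1)n-2(k-1)^2. \]

\medskip\noindent
\textbf{(c).}
Consider the functionals $h=\sum_{1\leq|\beta|\leq3}c_\beta\,\partial^\beta|_0$ that involve only the first $k-1$ variables. They form a space of dimension $\binom{k+2}{3}-1$. By Lemma~\ref{dip}, it suffices to show that each of them is a $k$-limit.

Let $\mu$ be the counting measure on $k$ affinely independent points of $\R^{k-1}$. As a functional on polynomials of degree at most $3$, it lies in the interior of the convex cone generated by point evaluations. Otherwise some nonzero nonnegative polynomial of degree at most $3$ would vanish at these points. Such a polynomial has degree at most $2$, and its zeros lie in a proper affine subspace, which is impossible.

Enclosing $\mu$ in a simplex inside this cone, we find a finite set $Y$ such that every functional near $\mu$ is represented by a nonnegative measure on $Y$ of uniformly bounded mass. The functionals $h^t=\sum t^{3-|\beta|}c_\beta\,\partial^\beta|_0$ are bounded for $0<t\leq1$. So for a fixed small $\epsilon>0$, each $\mu+\epsilon h^t$ is represented by such a measure $\nu_t$. The measures
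\[ \sigma_t(g)=\frac{1}{\epsilon t^3}\int g(ty)\,d(\nu_t-\mu)(y) \]
are $k$-negative, and Taylor's formula gives $\sigma_t(g)=h(g)+O(t)$.
\end{proof}

Theorem~\ref{main} does not give exact values, and it leaves several ranges open. If $k$ is not a power of two, it only places $\limsup_n d(k,n)/n$ between $2k-\alpha(k)$ and $2k-1$. For $n$ far from a power of two, the lower bounds are weaker than the upper bound by up to a factor of two, even when $n$ is large. Finally, the construction embeds a ball. It would be interesting to find the optimal coefficient of $n$ for embeddings of arbitrary closed manifolds, a version of the problem also considered in \cite{Vas}.

\section{Useful facts about polynomials}\label{facts}

The first fact is the error estimate for Kergin interpolation \cite{Ker} at doubled nodes. We take the $C^j$ norm to be the largest supremum of a partial derivative of order at most $j$.

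\begin{fact}\label{interp}
There is a constant $C=C(k,n)$ with the following property. Let $0<\rho\leq1$, let $z_1,\dots,z_k\in B_\rho$, and let $g\in C^{2k}(B_\rho)$. Then $g=p+e$, where $p\in P_{2k-1}$ has coefficients bounded by $C\|g\|_{C^{2k}}$, and
\[ |e(x)|\leq C\|g\|_{C^{2k}}\prod_{i=1}^k|x-z_i|^2\qquad\text{on }B_\rho. \]
\end{fact}

\begin{proof}
For $z\in B_\rho$ we have $g(x)=g(z)+\sum_a(x-z)_a\,g_a(x)$, where
\[ g_a(x)=\int_0^1\partial_ag(z+s(x-z))\,ds\qquad\text{and}\qquad\|g_a\|_{C^{j-1}}\leq\|g\|_{C^j}. \]
Apply this identity $2k$ times, first to $g$ and then to the successive functions $g_a$, $g_{ab},\dots$, using the points $z_1,z_1,z_2,z_2,\dots,z_k,z_k$ in turn. The terms with constant coefficients make up $p$. The remainder has $n^{2k}$ terms, each bounded by $\|g\|_{C^{2k}}\prod_i|x-z_i|^2$.
\end{proof}

The use of a maximal isotropic ideal in the next proof goes back to Eisenbud and Levine \cite{EL}.

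\begin{fact}\label{small}
For $k\geq2$ and $\dim A=r\leq k-1$, we have $\dim\cS(A)\leq k^4-1$.
\end{fact}

\begin{proof}
Regard $\eta\in\cS(A)$ as a functional on the ring $R=\R[z_1,\dots,z_r]$ of polynomials on $A$, and now let $\m$ denote the ideal of the origin in $R$. The form $\langle p,q\rangle=\eta(pq)$ has at most $k-1$ negative eigenvalues on $\m$, and hence at most $k$ on $R$. We first find a proper ideal $I$ of codimension at most $k$ with $\eta(\m I^2)=0$.

The radical of the form is an ideal containing $\m^{2k+1}$. Work in the quotient by this radical, where the form is nondegenerate. Let $U$ be maximal among the ideals on which the form vanishes identically. Then $\dim U\leq k$, so $I=U^\perp$ is an ideal of codimension at most $k$ containing $U$. Suppose that $\m I\not\subset U$, and let $j\geq1$ be largest with $\m^jI\not\subset U$. Then
\[ \langle\m^jI,\m^jI\rangle=\langle\m^{2j}I,I\rangle=0\qquad\text{and}\qquad\langle\m^jI,U\rangle=0, \]
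so $U+\m^jI$ contradicts the maximality of $U$. Thus $\m I\subset U$. The preimage of $I$ in $R$, which we still call $I$, satisfies $\eta(\m I^2)=0$. If $I=R$, replace it by $\m$.

Fix a term order. Let $O$ be the set of standard monomials of $I$, and let $\Gamma$ be its reduced Gr\"obner basis. Then $|O|\leq k$, and there are finitely many possibilities for $O$. Each leading monomial of $\Gamma$ is a variable times an element of $O$, so $|\Gamma|\leq rk$. For a given $O$, the basis $\Gamma$ is therefore specified by at most $rk^2$ coefficients. Moreover,
\[ R=\Span(O)+I,\qquad I=\Span(O\Gamma)+I^2,\qquad I^2=\Span(\Gamma\Gamma)+\m I^2. \]
So for a given $I$, the functionals annihilating $\m I^2$ form a space of dimension at most $k+rk^2+\binom{rk+1}{2}$. Adding the two counts,
\[ \dim\cS(A)\;\leq\;k+2rk^2+\binom{rk+1}{2}\;\leq\;\frac{k^4}{2}+k^3-k^2+\frac k2\;\leq\;k^4-1.\qedhere \]
\end{proof}

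For the standard properties of Stiefel--Whitney classes used below, see \cite{MS}.

\begin{fact}\label{sw}
Let $n=2^s+r$ with $2^s\geq r\geq1$, and let $L$ be the bundle in the proof of Theorem~\ref{main}(b). Then $\overline w_j(L)\neq0$ for $j=r(n-2r)+\binom r2$.
\end{fact}

\begin{proof}
Symmetrization gives an exact sequence $0\to\Lambda^2A\to A\otimes\R^n\to L_A\to0$. Pull $L$ back to the manifold $F\subset(\R\mathrm P^{n-1})^r$ of $r$-tuples of mutually orthogonal lines. The mod $2$ cohomology ring of the product is $\mathbb F_2[u_1,\dots,u_r]/(u_1^n,\dots,u_r^n)$. Since $n\leq2^{s+1}$, we have $(1+u_a)^{2^{s+1}}=1$, and so $(1+u_a)^{-n}=(1+u_a)^{n-2r}$. Hence the pullback of $\overline w(L)$ is the restriction to $F$ of
\[ \prod_a(1+u_a)^{n-2r}\prod_{a<b}(1+u_a+u_b). \]
The part of degree $j$ is $\prod_au_a^{n-2r}\prod_{a<b}(u_a+u_b)$.

The submanifold $F$ is cut out transversely by the pairwise inner products, so it is Poincar\'e dual to $\prod_{a<b}(u_a+u_b)$. The pushforward of our degree $j$ class from $F$ to the product is therefore
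\[ \prod_au_a^{n-2r}\prod_{a<b}(u_a^2+u_b^2). \]
By the Vandermonde expansion, this contains the monomial $\prod_au_a^{\,n-2a}$ with coefficient one. All its exponents are less than $n$, so the class is nonzero.
\end{proof}

\end{document}
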